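\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\err}{\mathrm{err}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{\Large Linear Reconstruction Attacks Without Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The standard provable attacks on natural statistics recover one secret bit per person, and assume that the attacker knows the rest of the database. The attacks carried out on census tables and trained models start from nothing and recover whole records. We prove that side information is not needed. For a database of $n$ records with $d$ binary attributes, a convex program recovers the records from either of the following releases:
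\begin{enumerate}
\item the $k$-way contingency tables, for constant $k$, with arbitrary errors of size $o(\sqrt n)$, whenever $n=o(d^{k-1})$;
\item a single regularized $M$-estimator, such as logistic regression with $k$-way interactions, whenever it has many more than $nd$ parameters.
\end{enumerate}
For tables, we show that \emph{every} database consistent with the release, even one with fractional weights, is a near copy of the true one. The attributes may be arbitrarily correlated, provided that each is slightly unpredictable given the earlier ones and $k$ is a large enough constant. For uniform data $k\ge3$ suffices, and the bounds on the noise and on $n$ are both optimal. The running time is polynomial in the number of possible records. With tables of order $\Theta(\log n)$ and errors as large as $n^{0.49}$, it is polynomial in $n$ and $d$.

The analysis rests on a sparse recovery inequality that holds for a random support and for all choices of coefficients at once.
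\end{abstract}

\section{Introduction}
A reconstruction attack recovers confidential data from published statistics. Dinur and Nissim~\cite{DN03} showed that random subset sums of $n$ secret bits, reported with error $o(\sqrt n)$, reveal almost all of the bits. Later work made these attacks more robust~\cite{DMT07,De12} and carried them over to statistics that curators actually publish. Kasiviswanathan, Rudelson, Smith and Ullman~\cite{KRSU10} treated contingency tables, and Kasiviswanathan, Rudelson and Smith~\cite{KRS13} treated non-degenerate boolean functions and $M$-estimators. In particular, $k$-way tables with error $o(\sqrt n)$ reveal one sensitive attribute for $n$ up to roughly $d^{k-1}$, \emph{if the attacker knows all the other attributes of every person}.\footnote{The parameter $k$ of~\cite{KRS13} is our $k-1$.}

This side information supplies the matrix of the linear system that the attacker solves. The best known attacks in practice do without it. The reconstruction of the 2010 U.S.\ Census searched for records consistent with the published tables~\cite{GAM19,Abowd23}; see also~\cite{Dick23}. Haim \emph{et al.}~\cite{Haim22} recovered training examples from the stationarity conditions of a trained model. The evidence for these attacks is experimental. We ask when a database that fits the statistics must be the real one, and how much noise it takes to change that.

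Let $D=(x_1,\dots,x_n)$ with $x_i\in\X=\{-1,1\}^d$. A \emph{weighted database} is a nonnegative vector $w\in\R^{\X}$ of total mass $n$. Let $\mathrm{dist}(x,x')$ be the Hamming distance $d_H(x,x')$ if $k$ is odd. Parities of even order cannot tell $x$ from $-x$, so for even $k$ we let $\mathrm{dist}(x,x')=\min\{d_H(x,x'),d_H(-x,x')\}$. Records are then recovered up to complementation.

\begin{definition}[Blind Reconstruction]
Let $W(w,D)$ be $1/n$ times the least cost of transporting $w$ onto the records of $D$, one unit to each, when a unit moved from $x$ to $x'$ costs $\min\{1,k\,\mathrm{dist}(x,x')/d\}$. A release allows \emph{blind reconstruction} if an algorithm that sees only the release outputs $w$ with $\E\,W(w,D)=o(1)$.
\end{definition}

If $w$ is an ordinary database, $W=o(1)$ implies that after reordering (and complementing, for even $k$) it agrees with $D$ in all but $o(nd)$ entries. If $k=\Theta(d)$, all but $o(n)$ records are exactly right.

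\paragraph{Earlier Guarantees.}
Tracing attacks need the record of their target~\cite{DSSUV15,GLSUZ26}, and the attacks on convex models in~\cite{BCH22} need all the other records. Without side information, the closest results concern tensor decomposition, since the tables encode $\sum_ix_i^{\otimes k}$. Polynomial-time algorithms reach about $d^{k/2}$ random components for $k=3,4$, under errors that are small in spectral norm~\cite{MSS16,HSS19}; see~\cite{Beyond26} for recent work beyond this threshold. Smoothed components can be recovered under inverse-polynomial errors~\cite{BCMV14}. For $k=3$, a convex program over measures was shown to recover about $d^{17/16}$ random components~\cite{LPST22}. Modulo two and without noise, the problem is Reed--Muller syndrome decoding, where the algorithm of~\cite{SSV16} handles about $\binom d{k/2}$ random records. For trained models, Iurada \emph{et al.}~\cite{IBTM25} identified $nd$ as the number of parameters beyond which a random features model determines its training set.

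\paragraph{Our Results.}
We assume that the records are independent and that each is \emph{$\eta$-unpredictable}: given the earlier bits of the record, each bit takes either value with probability at least $\eta$~\cite{SV86}. Different records may have different distributions, and the attacker knows none of them. This covers Markov random fields with bounded local fields. It also covers a worst-case database whose bits are flipped with probability $\eta$. Uniform data is the case $\eta=1/2$. We need $k\ge k_0(\eta)$, where $k_0(1/2)=3$.

\begin{itemize}
\item For constant $k$ and $n=o(d^{k-1})$, every weighted database whose $k$-way tables are within $o(\sqrt n)$ of the truth has $W=o(1)$ (Theorem~\ref{thm:tables}). These are the noise level and database size of~\cite{KRSU10,KRS13}, but all $d$ columns are recovered and none is given. Any solver that finds a feasible point succeeds. In particular, synthetic data of this accuracy is itself a reconstruction.
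\item The order $k$ may grow linearly with $d$. For uniform data the condition becomes $n=o(m/d)$, where $m=\binom dk$ is the number of statistics. For every $\eta$, tables of logarithmic order give a polynomial-time attack (Corollary~\ref{cor:poly}).
\item One regularized $M$-estimator with $k$-way interactions reveals its training records, weighted by their influence on it, for every differentiable loss and every labeling (Theorem~\ref{thm:mest}).
\item Neither $\sqrt n$ nor $m/d$ can be improved for uniform data (Proposition~\ref{prop:limits}).
\end{itemize}

For constant $k$ our attack takes time $2^{O(d)}$. When $n\ge d^{k/2+\Omega(1)}$, a polynomial-time attack with the same noise tolerance would refute the tensor PCA conjecture. We do not give such an attack for smaller $n$, and we do not treat small $k$ for biased data.

\paragraph{Techniques for Deriving the Attacks.}
The unknown is a vector indexed by all possible records, so the matrix of the linear system is public. For tables this vector is the histogram. For $M$-estimators we use the stationarity equation, as in~\cite{KRS13,Haim22}, and the vector holds the derivatives of the losses. In both cases it is sparse, and we solve for it by the usual convex programs of sparse recovery~\cite{DT05}.

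\paragraph{Techniques for Analyzing the Attacks.}
Average-case guarantees for a fixed matrix~\cite{Tropp08,CP09} require nearly orthogonal columns and coefficients with random signs. Our columns can be nearly parallel, and our coefficients are either all positive or determined by the data.

We attach to each record a test polynomial that peaks at that record, and split its values into large and small ones. The small values are far too numerous to bound by the triangle inequality. However, the difference of two solutions is nearly orthogonal to every test polynomial, including those of records that were not drawn. The contraction principle then lets us bound the small values as if their signs were random (Lemma~\ref{lem:sampling}). So every solution must reproduce the large values. We show that no point collects more large values than a true record does, which forces the solution onto the records. The first step also removes the random signs from the basis pursuit guarantee for incoherent matrices (Corollary~\ref{cor:cs}).

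\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:tables} treats tables: Section~\ref{sec:reduce} derives the attacks from one inequality, Section~\ref{sec:geom} proves it, and Section~\ref{sec:limits} gives the matching limits. Section~\ref{sec:mest} treats $M$-estimators.

\section{Preliminaries}\label{sec:prelim}
\paragraph{Notation.}
We write $\|\cdot\|$ for the Euclidean norm and $e_i$ for a standard basis vector. For $S\subseteq[d]$ let $\chi_S(x)$ be the product of the bits of $x$ in $S$. Put
\[
m=\binom dk,\qquad \phi(x)=m^{-1/2}\big(\chi_S(x)\big)_{|S|=k},\qquad \Phi w=\sum_{x\in\X}w_x\,\phi(x).
\]
Let $h$ be the histogram of $D$. Then $\|\Phi(w-h)\|$ is the root mean square difference between the \emph{parity counts} $\sum_xw_x\chi_S(x)$ of $w$ and those of $D$.

The records are always independent and $\eta$-unpredictable. Set $b=d$ if $\eta=1/2$ and $b=\lceil\eta d\rceil$ otherwise, and let
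\[
R=\Big(\binom dk\Big/\binom bk\Big)^{1/2}.
\]
Thus $R=1$ for uniform data, and $R\le(2/\eta)^{k/2}$ whenever $k\le\eta d/2$. The letters $c,C$ denote positive constants that depend only on $\eta$ and may change from line to line.

\subsection{Background on Random Sums.}
We use two standard facts~\cite{LT91,BLM13}. Let $Y_1,\dots,Y_n$ be independent, let $\varepsilon_i$ be independent random signs, and let $f$ range over a bounded family of functions. Symmetrization and the contraction principle give
\begin{equation}\label{eq:contr}
\E\sup_f\sum_i\big(|f(Y_i)|-\E|f(Y_i)|\big)\le2\,\E\sup_f\sum_i\varepsilon_if(Y_i).
\end{equation}
Next, suppose each of $V_1,\dots,V_N$ is a sum of independent centered terms bounded by $\tau$, with total variance at most $v$. Bernstein's inequality gives
\begin{equation}\label{eq:bern}
\E\max_j|V_j|\le C\big(\sqrt{v\ln(2N)}+\tau\ln(2N)\big).
\end{equation}

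\section{Releasing Contingency Tables}\label{sec:tables}
\paragraph{Problem Statement.}
The attacker receives $y$ with $\|y-\Phi h\|\le\beta$. The errors may depend on $D$ in any way. A parity count is a signed sum of the $2^k$ cells of a table, so tables with error $\beta/2^k$ per cell provide such a $y$. So do the counts of any non-degenerate $f:\{-1,1\}^k\to\{0,1\}$, in the sense of~\cite{KRS13}, if its arguments may be negated. Indeed, $\sum_\sigma\chi_{[k]}(\sigma)f(\sigma_1z_1,\dots,\sigma_kz_k)$ is then a nonzero integer multiple of $\chi_{[k]}(z)$.

\paragraph{Our Results.}
For each $\eta$ there are constants $k_0,d_0,c_0>0$, with $k_0=3$ for $\eta=1/2$, such that the results below hold under the conditions
\begin{equation}\label{eq:range}
d\ge d_0,\qquad k_0\le k\le c_0d,\qquad d^{-c_0}\le\delta\le1,\qquad n\le\frac{\delta^2}{d}\binom bk .
\end{equation}

\begin{theorem}\label{thm:tables}
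Assume~\eqref{eq:range}.
\begin{enumerate}
\item For every $\beta\ge0$, with the supremum over weighted databases,
\[
\E\sup\big\{W(w,D):\|\Phi(w-h)\|\le\beta\big\}\le C\Big(\delta+\frac{R\beta}{\sqrt n}\Big).
\]
\item If $k$ is odd, then with probability at least $1-C\delta d/k$ no other weighted database has the same parity counts as $D$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:poly}
For all $\eta,\xi>0$ there are $\kappa,C'>0$ with the following property. Let $k$ be the least odd integer above $\kappa\ln n$, and let $d\ge C'\ln n$. Given access to the $k$-way tables with error at most $n^{1/2-\xi}$ per cell, an attacker running in time $\mathrm{poly}(n,d)$ outputs $n$ records that, after reordering, differ from $D$ in $o(nd)$ entries in expectation.
\end{corollary}

\subsection{Reducing to a Linear Reconstruction Problem.}\label{sec:reduce}
\paragraph{Setting up the Attack.}
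The attacker outputs a weighted database $w$ minimizing $\|\Phi w-y\|$. Since $h$ is a candidate, $\|\Phi(w-h)\|\le2\beta$. If every count has error at most $\beta$, minimizing the largest discrepancy gives the same bound and is a linear program. Both take time $\mathrm{poly}(2^d)$, which is $\mathrm{poly}(m)$ when $k=\Theta(d)$.

For $x\in\X$, choose an index $i(x)$ and a sign $s(x)$ minimizing $t(x)=d_H(s(x)x,x_{i(x)})$. Put $\rho(x)=\min\{1,kt(x)/d\}$. For $\mu\in\R^\X$ define
\[
\err(\mu)=\sum_x\rho(x)|\mu_x|+\sum_{i=1}^n\Big|\sum_{x:\,i(x)=i}s(x)^k\mu_x\Big|.
\]
We apply this to the difference between a candidate and the truth. The first term charges weight that is far from the records. The second charges each record that receives the wrong total weight, taking into account that $\phi(-x)=(-1)^k\phi(x)$. The following theorem is proved in Section~\ref{sec:geom}.

\begin{theorem}\label{thm:main}
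Assume~\eqref{eq:range}. There are nonnegative functions $\Delta,\Gamma$ of $D$, with $\E\Delta\le C\delta$ and $\E\Gamma\le CR\sqrt n$, such that
\[
\err(w-\lambda)\le\Delta\|w-\lambda\|_1+\Gamma\|\Phi(w-\lambda)\|
\]
for every $\lambda\in\R^\X$ supported on the records and every $w\in\R^\X$ with $\|w\|_1\le\|\lambda\|_1$. If two records are equal or complementary, then $\Delta\ge2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:tables}]
Let $\mu=w-h$. We claim that
\begin{equation}\label{eq:W}
nW(w,D)\le2\Delta\|\mu\|_1+2\Gamma\|\Phi\mu\|.
\end{equation}
If two records are equal or complementary, this follows from $nW\le\|\mu\|_1$. Otherwise put $a_i=\sum_{i(x)=i}s(x)^kw_x$, so that $A=\sum_i|a_i-1|$ is the second term of $\err(\mu)$. Let $w^-$ be the mass of the points with $s(x)^k=-1$. Since $\sum_ia_i=n-2w^-$, we have $w^-\le A/2$. Move every other point $x$ to $x_{i(x)}$, at cost $\rho(x)$ per unit. The records now hold masses that differ from one by at most $A+w^-$ in total, and correcting this costs at most $A+2w^-\le2A$. Hence $nW\le2\,\err(\mu)$, and Theorem~\ref{thm:main} gives~\eqref{eq:W}.

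Part 1 follows because $\|\mu\|_1\le2n$. For odd $k$, every move between distinct points costs at least $k/d$, so
\begin{equation}\label{eq:tv}
nW(w,D)\ge\frac k{2d}\|\mu\|_1.
\end{equation}
If $\Phi\mu=0$ and $\Delta<k/(4d)$, then \eqref{eq:W} and~\eqref{eq:tv} force $\mu=0$. Markov's inequality gives Part~2.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Choose $\kappa$ so that $2^k(2/\eta)^{k/2}=o(n^\xi)$. Let $d'$ be a large constant multiple of $k$, so that $k\le c_0d'$ and $(\eta d'/k)^k\ge n^2$. Run the attack on the block of attributes $[d']$, and on $[d']\cup\{l\}$ for each $l>d'$. Each run takes time $\mathrm{poly}(n)$.

A record restricted to a block is still $\eta$-unpredictable. Theorem~\ref{thm:tables} applies with $\delta=(d')^{-c_0}$ and $R\beta=o(\sqrt n)$. By~\eqref{eq:tv}, each run finds the histogram of its block with expected $\ell_1$ error $o(n)$. Rounding to the nearest integers at most doubles this error. With probability at least $1-n^2(1-\eta)^{d'}=1-o(1)$, the records have distinct restrictions to $[d']$. Join the outputs on these restrictions, resolving conflicts arbitrarily, and pad or truncate to $n$ records. Every column then has $o(n)$ expected errors.
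\end{proof}

\noindent\emph{Remark:} For uniform data, a fraction $\xi=o(1)$ of the counts may be arbitrarily wrong. Suppose the others have error at most $\beta$, and clip all of them to $[-M,M]$ with $M=\xi^{-1/4}\sqrt n$. Let $Q$ be the average fourth power of the true counts, so $\E Q\le3n^2$. The mean square error after clipping is at most $2\xi M^2+2\sqrt{\xi Q}+2\beta^2+2Q/M^2$, whose expectation is $O(\beta^2+\sqrt\xi\,n)$.

\subsection{Geometric Properties of the Parity Matrix.}\label{sec:geom}
\subsubsection{An Inequality for Random Supports.}
The first lemma applies to any statistics and any data distribution.

\begin{lemma}\label{lem:sampling}
Let $\Phi$ have $N$ columns $\phi(x)$ of norm at most one, and let $L\ge\ln(2N)$. Let $\psi_1,\dots,\psi_n$ be independent random vectors with $\|\psi_i\|\le R$ and $\E\langle\psi_i,v\rangle^2\le\sigma^2\|v\|^2$ for all $v$. Suppose that $n\sigma^2L\le\delta^2$. Put $\tau=\delta/L$ and
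\[
K_i(x)=\langle\psi_i,\phi(x)\rangle,\qquad B_i(x)=K_i(x)\,\one[|K_i(x)|>\tau],\qquad (B\mu)_i=\sum_xB_i(x)\mu_x.
\]
There are random variables $\Delta_0,\Gamma_0\ge0$, with $\E\Delta_0\le C\delta$ and $\E\Gamma_0\le2R\sqrt n+2n\sigma$, such that for all $v$ and all $\mu$,
\[
\sum_i|\langle\psi_i,v\rangle|\le\Gamma_0\|v\|\qquad\text{and}\qquad\|B\mu\|_1\le\Delta_0\|\mu\|_1+\Gamma_0\|\Phi\mu\|.
\]
\end{lemma}
\begin{proof}
Let $G=\sup_{\|v\|\le1}\sum_i|\langle\psi_i,v\rangle|$. By~\eqref{eq:contr},
\[
\E G\le n\sigma+2\,\E\Big\|\sum_i\varepsilon_i\psi_i\Big\|\le n\sigma+2R\sqrt n.
\]
Let $S_i=K_i-B_i$, and put $H=\sup_{\|\mu\|_1\le1}\sum_i\big(|\langle S_i,\mu\rangle|-\E|\langle S_i,\mu\rangle|\big)$. We have $|S_i(x)|\le\tau$ and $\E S_i(x)^2\le\sigma^2$. So \eqref{eq:contr} and~\eqref{eq:bern} give
\[
\E H\le2\,\E\max_x\Big|\sum_i\varepsilon_iS_i(x)\Big|\le C(\sigma\sqrt{nL}+\tau L)\le C\delta.
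\]
Since $\E|B_i(x)|\le\sigma^2/\tau$, every fixed $\mu$ satisfies
\[
\E|\langle S_i,\mu\rangle|\le\E|\langle\psi_i,\Phi\mu\rangle|+\E|(B\mu)_i|\le\sigma\|\Phi\mu\|+\frac{\sigma^2}\tau\|\mu\|_1.
\]
Therefore, for all $\mu$ at once,
\[
\|B\mu\|_1\le\sum_i|\langle\psi_i,\Phi\mu\rangle|+\sum_i|\langle S_i,\mu\rangle|\le(G+n\sigma)\|\Phi\mu\|+\Big(H+\frac{n\sigma^2}\tau\Big)\|\mu\|_1.
\]
Finally, $n\sigma^2/\tau\le\delta$.
\end{proof}

\begin{corollary}\label{cor:cs}
Let $\Phi$ be an $m\times N$ matrix with unit columns and $\|\Phi\|^2=N/m$. Let $L=\ln(2N)$ and $\delta\le1/2$, and suppose that distinct columns have inner product at most $\delta/L$ in absolute value. Draw $n\le\delta^2m/L$ indices uniformly and independently. With probability at least $1-C\delta$, \emph{every} $\lambda$ supported on these indices is the unique minimizer of $\|w\|_1$ subject to $\Phi w=\Phi\lambda$.
\end{corollary}
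\begin{proof}
Let $\psi_i$ be the column with the $i$th index $x_i$. Then $\sigma^2=1/m$ and $B_i(x)=\one[x=x_i]$. If $\Delta_0<1/2$, every nonzero $\mu\in\ker\Phi$ has less than half of its $\ell_1$ norm on the drawn indices. Hence $\|\lambda+\mu\|_1>\|\lambda\|_1$.
\end{proof}

\subsubsection{Test Polynomials for Unpredictable Records.}
Generate the bits of $x_i$ in order, as follows. Let $p\in[\eta,1-\eta]$ be the conditional probability that the next bit is $1$. With probability $2\eta$, call the coordinate \emph{free} and choose the bit uniformly. Otherwise make it $1$ with probability $(p-\eta)/(1-2\eta)$. This produces the correct distribution. Let $F_i$ be the set of free coordinates. It is used only in the analysis, and has two properties.
\begin{itemize}
\item[(F1)] $F_i$ contains each coordinate independently with probability $2\eta$. Given $F_i$, the bits of $x_i$ in $F_i$ are independent and uniform.
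\item[(F2)] Given $D$, the set $F_i$ contains the coordinates independently, each with probability at least $\eta$.
\end{itemize}
For (F2), the joint probability of $(x_i,F_i)$ is a product over coordinates. The factor of a free coordinate is $\eta$, and the two possible factors of a coordinate sum to at most one.

Let $f_i=|F_i|$. If $f_i\ge b$, define
\[
K_i(x)=\binom{f_i}k^{-1}\sum_{S\subseteq F_i,\,|S|=k}\chi_S(x_i)\chi_S(x),\qquad u_i(x)=\langle v_i,x\rangle,
\]
where $v_i$ equals $x_i/f_i$ on $F_i$ and is zero elsewhere. If $f_i<b$, let $K_i$, $u_i$ and $v_i$ be zero. Write $K_i(x)=\langle\psi_i,\phi(x)\rangle$. Given $f_i\ge b$, we have $\|\psi_i\|^2=m/\binom{f_i}k\le R^2$. By (F1) and the orthogonality of parities, the conditional expectation of $\langle\psi_i,v\rangle^2$ is $\|v\|^2/\binom{f_i}k$. So Lemma~\ref{lem:sampling} applies with $\sigma^2=1/\binom bk$ and $L=d$. It gives $\tau=\delta/d$ and $\E\Gamma_0\le4R\sqrt n$.

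We take $c_0\le\eta/2$, so that $k\le b/2$. Lemma~\ref{lem:kraw} in the appendix then gives
\begin{equation}\label{eq:K}
|K_i(x)|^{2/k}\le u_i(x)^2+\frac kb,\qquad |K_i(x)|\le\exp\Big(-\frac k4\big(1-u_i(x)^2\big)\Big).
\end{equation}
Let $B(x)=(B_1(x),\dots,B_n(x))$, and let $\E'$ denote expectation conditional on $D$.

\begin{lemma}\label{lem:peak}
Assume~\eqref{eq:range}. There is a function $\zeta\ge0$ of $D$, with $\E\zeta\le C\delta$, such that for all $x\in\X$,
\begin{align}
\E'\|B(x)\|_1&\le1-c\rho(x)+\zeta,\label{eq:a}\\
\E'\|B(x)-s(x)^ke_{i(x)}\|_1&\le C\rho(x)+\zeta.\label{eq:b}
\end{align}
If two records are equal or complementary, then $\zeta\ge2$.
\end{lemma}
\begin{proof}
We have $\ln n\le k\ln(ed/k)$. By taking $c_0$ small, we may assume that $\ln n$ is at most any prescribed constant multiple of $d$.

\medskip\noindent\textbf{Step 1: large values have bounded total energy.}
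Let $\theta=8\ln(2n)/b$ and
\[
Z=\max_x\sum_iu_i(x)^2\,\one[u_i(x)^2\ge\theta].
\]
For fixed $x$ and $F_i$, the variable $u=u_i(x)$ is zero or an average of at least $b$ random signs. So $\E e^{3bu^2/8}\le2$, and
\[
\E\exp\Big(\frac b4u^2\,\one[u^2\ge\theta]\Big)\le1+2e^{-b\theta/8}=1+\frac1n.
\]
Multiplying over $i$ and summing over $x$ gives $\E e^{bZ/4}\le e2^d$. Hence $\E Z\le C$.

If $B_i(x)\ne0$, then $u_i(x)^2+k/b\ge\tau^{2/k}\ge d^{-2.2/k}$, provided $c_0\le0.1$. This is at least $d^{-3/4}$ for $k\ge3$, and at least $e^{-2.2}$ for $k\ge\ln d$. In both ranges it exceeds $2(\theta+k/b)\le C(k/d)\ln(ed/k)$. Thus
\begin{equation}\label{eq:big}
B_i(x)\neq0\quad\Longrightarrow\quad u_i(x)^2\ge\theta\ \text{ and }\ |K_i(x)|^{2/k}\le2u_i(x)^2.
\end{equation}

\noindent\textbf{Step 2: rare events.}
Let $\mathcal B$ be the event that some $f_i<b$, or that $d_H(x_i,\pm x_j)<\eta d/2$ for some $i\ne j$. If $k\le\ln d$, also include in $\mathcal B$ the failure of
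\begin{equation}\label{eq:orth}
|\langle v_i,x_j\rangle|\le\omega,\quad|\langle v_i,v_j\rangle|\le\omega/b\quad\text{for all }i\ne j,\qquad\text{where }\omega=C\ln d/\sqrt d.
\end{equation}
The numbers of agreements and of disagreements between two records each dominate a binomial variable with parameters $d,\eta$. For~\eqref{eq:orth} we use (F1) and $\ln n\le\ln^2d$. The Chernoff and Hoeffding bounds give $(n+1)\Pr[\mathcal B]\le C/d$.

We include $(n+1)\Pr[\mathcal B\mid D]$ in $\zeta$. The left sides of \eqref{eq:a} and~\eqref{eq:b} are at most $n+1$, so we may now assume that $D$ satisfies the distance condition.

Fix $x$. Let $T_i$ count the coordinates of $F_i$ on which $x_i$ disagrees with the nearer of $\pm x$, and let $A_i=f_i-T_i$. Every record other than $x_{i(x)}$ is at distance at least $\eta d/4$ from $\pm x$. By (F2), except with conditional probability $2ne^{-\eta^2d/32}$,
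\begin{equation}\label{eq:TA}
A_i\ge\eta d/4\ \text{ for all }i,\qquad T_i\ge\eta^2d/8\ \text{ for all }i\ne i(x).
\end{equation}
We include $2n(n+1)e^{-\eta^2d/32}\le C/d$ in $\zeta$. It remains to bound the contribution of the outcomes outside $\mathcal B$ that satisfy~\eqref{eq:TA}. There $1-u_i(x)^2=4T_iA_i/f_i^2\ge\eta T_i/d$, so by~\eqref{eq:K},
\begin{equation}\label{eq:decay}
|K_i(x)|\le\exp\big(-\eta kT_i/(4d)\big).
\end{equation}

\noindent\textbf{Step 3: the nearest record.}
Let $j=i(x)$, $t=t(x)$ and $s=s(x)$. Given $D$, the variable $T_j$ is a sum of $t$ independent indicators of probability at least $\eta$. By~\eqref{eq:decay}, coordinate $j$ contributes at most
\[
\big(1-\eta(1-e^{-\eta k/(4d)})\big)^t\le e^{-ckt/d}\le1-c_1\rho(x)
\]
to~\eqref{eq:a}, for a constant $c_1>0$. A random $k$-subset of $F_j$ meets the disagreements with probability at most $kt/b$, so $|K_j(x)-s^k|\le2kt/b$. As $\tau\le1/2$,
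\[
|B_j(x)-s^k|\le2|K_j(x)-s^k|\le C\rho(x).
\]

\noindent\textbf{Step 4: the other records.}
For $i\ne j$, \eqref{eq:big}, \eqref{eq:TA} and~\eqref{eq:decay} give
\begin{equation}\label{eq:other}
|B_i(x)|\le2u_i(x)^2|K_i(x)|^{1-2/k}\le2e^{-c_2k}u_i(x)^2,\qquad c_2=\eta^3/96.
\end{equation}
If $k>\ln d$, these terms sum to at most $2d^{-c_2}Z$. Including $2d^{-c_2}\E'Z$ in $\zeta$ finishes this case.

Now let $k\le\ln d$. By~\eqref{eq:big}, the indices with $u_i(x)^2\le d^{-1/4}$ contribute at most $3d^{-1/8}Z$. Let $I$ be the set of the remaining indices $i\ne j$. By~\eqref{eq:orth} and Gershgorin's theorem,
\[
\sum_{i\in J}\langle v_i,z\rangle^2\le(1+|J|\omega)\|z\|^2/b\qquad\text{for all }J\subseteq[n],\ z\in\R^d.
\]
With $z=x$, this shows that every $J\subseteq I$ of size at most $1/\omega$ has size at most $2d^{5/4}/b$. Hence $|I|\le Cd^{1/4}$. Next let $a=\langle x,x_j\rangle/d$ and $z=x-ax_j$. Then $\|z\|^2=d(1-a^2)$ and $|u_i(x)-\langle v_i,z\rangle|\le\omega$ for $i\in I$. So
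\begin{equation}\label{eq:bessel}
\sum_{i\in I}u_i(x)^2\le\frac db(1-a^2)+Cd^{-1/5}.
\end{equation}
Since $|a|=1-2t/d$, we have $1-a^2\le4\rho(x)$. With~\eqref{eq:other},
\[
\sum_{i\ne j}|B_i(x)|\le Ce^{-c_2k}\rho(x)+Cd^{-1/8}(1+Z).
\]
Include $Cd^{-1/8}(1+\E'Z)$ in $\zeta$. This proves~\eqref{eq:b}. It also proves~\eqref{eq:a} once $Ce^{-c_2k}\le c_1/2$, that is, for $k$ at least some constant $k_1$. For $\eta<1/2$ we take $k_0=\max\{k_1,3\}$.

\medskip\noindent\textbf{Step 5: uniform data with $3\le k<k_1$.}
Here $F_i=[d]$, $b=d$, $u_j(x)=a$, and $|u_i(x)|\le|a|$ for all $i$. By~\eqref{eq:K}, $|K_i(x)|\le(u_i(x)^2+k/d)^{3/2}$. So~\eqref{eq:bessel} gives
\[
\sum_{i\in I\cup\{j\}}|K_i(x)|\le\Big(a^2+\frac kd\Big)^{1/2}\big(1+Cd^{-1/5}\big)\le|a|+Cd^{-1/5}.
\]
Since $|a|\le1-2\rho(x)/k_1$, inequality~\eqref{eq:a} holds in this case too.

In all cases $\E\zeta\le Cd^{-\min\{c_2,1/8\}}$, which is at most $C\delta$ for small $c_0$.
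\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We take $\Delta=C(\zeta+\E'\Delta_0)$ and $\Gamma=C\,\E'\Gamma_0$, with $C\ge1$. Let $\mu=w-\lambda$. If two records are equal or complementary, the claim follows from $\err(\mu)\le2\|\mu\|_1$.

Otherwise write $\mu=\mu'+\mu''$, where $\mu'$ is the restriction of $\mu$ to the records. From $\|w\|_1\le\|\lambda\|_1$ we get $\|\mu''\|_1\le\|\mu'\|_1$. Inequality~\eqref{eq:b} at the records gives $\E'\|B\mu'\|_1\ge(1-\zeta)\|\mu'\|_1$. Applying~\eqref{eq:a} to $\mu''$, we obtain
\[
\E'\|B\mu\|_1\ge\|\mu'\|_1-\|\mu''\|_1+c\sum_x\rho(x)|\mu_x|-\zeta\|\mu\|_1\ge c\sum_x\rho(x)|\mu_x|-\zeta\|\mu\|_1.
\]
This bounds the first term of $\err(\mu)$. By~\eqref{eq:b}, the second is at most
\[
\E'\|B\mu\|_1+C\sum_x\rho(x)|\mu_x|+\zeta\|\mu\|_1.
\]
Hence $\err(\mu)\le C(\E'\|B\mu\|_1+\zeta\|\mu\|_1)$. Now apply Lemma~\ref{lem:sampling} inside $\E'$.
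\end{proof}

\subsection{Limits of Blind Reconstruction.}\label{sec:limits}
In \emph{tensor PCA}~\cite{MR14} one sees $\chi_S(v)+\sigma g_S$ for all $|S|=k$, where $v\in\X$ is uniform and the $g_S$ are independent standard Gaussians. For fixed $k\ge3$ and $\sigma\ge d^{k/4+\Omega(1)}$, it is conjectured that no polynomial-time algorithm finds a point with constant correlation with $v$; see~\cite{WEM19,BB20} for evidence.

\begin{proposition}\label{prop:limits}
Let the records be uniform, $k\ge3$, $d\ge100$ and $\log_2n\le d/20$.
\begin{enumerate}
\item The release $y=0$ satisfies $\E\|y-\Phi h\|^2=n$.
\item Let $0<\epsilon\le1$, and round each parity count to a multiple of $\epsilon\sqrt n$. Every attacker achieves $W\le1/8$ with probability at most $Cm\log(2/\epsilon)/(nd)$.
\item Fix $k$ and let $\sigma^2=o(d^{k-1})$. Suppose that an algorithm running in time $T$ receives the counts with independent $N(0,\sigma^2)$ noise, and outputs a list. Suppose that the list has a point within distance $d/(4k)$ of $\pm x_i$ for an expected fraction $p$ of the records. Then in tensor PCA one can find $x$ with $|\langle x,v\rangle|\ge d/2$, with probability $p-o(1)$, in time $\mathrm{poly}(T,n,m)$.
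\end{enumerate}
\end{proposition}
\begin{proof}
Part 1 holds because each count is a sum of $n$ independent random signs.

For Part 2, the release has entropy at most $Cm\log(2/\epsilon)$. Two databases within $1/8$ of the same output are within $1/4$ of each other. They therefore have a matching in which at least half of the pairs are at distance at most $d/(2k)\le d/6$. A Hamming ball of radius $d/6$ has at most $2^{0.66d}$ points. So an output is successful for at most $n!\,4^n2^{0.83nd}\le2^{0.9nd}$ of the $2^{nd}$ databases, and Fano's inequality gives the claim.

For Part 3, add the counts of $n-1$ fresh uniform records to the instance and run the algorithm. By symmetry, with probability $p$ the list has a point within $d/(4k)$ of $\pm v$. Such a point has $|\langle\phi(x),\phi(v)\rangle|\ge1/2$. With probability $1-o(1)$, the instance estimates $\langle\phi(x),\phi(v)\rangle$ to within $2\sigma\sqrt{d/m}=o(1)$ for all $x$. Output the list element whose estimate is largest in absolute value. By Lemma~\ref{lem:kraw} it satisfies $|\langle x,v\rangle|\ge d/2$.
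\end{proof}

Take $\sigma=\sqrt n/\ln n$ and $d^{k/2+\Omega(1)}\le n=o(d^{k-1})$. In this range the noisy counts determine the records, but under the conjecture no polynomial-time attacker finds them.

\section{Releasing $M$-estimators}\label{sec:mest}
\paragraph{Problem Statement.}
The curator fits one model with all $k$-way interactions. It finds a stationary point $(\hat\theta,\hat\theta')$ of
\[
\sum_{i=1}^n\ell_i\big(\langle\theta,\phi(x_i)\rangle+g(\theta',x_i)\big)+\frac\gamma2\|\theta\|^2+r(\theta'),
\]
where $\gamma>0$ and $\theta'$ holds any other parameters, such as lower-order terms. The losses $\ell_i$ are differentiable. They need not be convex, and they may depend on $D$ in any way, for example through labels. The attacker receives $y$ with $\|y-\hat\theta\|\le\beta$, and knows only $\beta$.

\paragraph{Creating a Linear Reconstruction Problem.}
The gradient in $\theta$ vanishes, so
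\[
\hat\theta=\sum_i\lambda_i\phi(x_i),\qquad\lambda_i=-\ell_i'(z_i)/\gamma,
\]
where $z_i$ is the fitted value of record $i$. Let $\lambda\in\R^\X$ put weight $\lambda_i$ on $x_i$. The attacker computes
\[
\hat w\in\operatorname{argmin}\big\{\|w\|_1:\|\Phi w-y\|\le\beta\big\}.
\]

\begin{theorem}\label{thm:mest}
Assume~\eqref{eq:range}, and let $\Delta,\Gamma$ be as in Theorem~\ref{thm:main}. Simultaneously for all losses, all stationary points and all $y$ as above,
\[
\err(\hat w-\lambda)\le2\Delta\|\lambda\|_1+2\Gamma\beta.
\]
\end{theorem}
\begin{proof}
The vector $\lambda$ is feasible. Hence $\|\hat w\|_1\le\|\lambda\|_1$ and $\|\Phi(\hat w-\lambda)\|\le2\beta$, and Theorem~\ref{thm:main} applies.
\end{proof}

A record with $\lambda_i=0$ does not appear in the stationarity equation, so the weighting is natural. For logistic regression almost every record has substantial weight.

\begin{corollary}
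Let the records be uniform, with $3\le k\le c_0d$ and $n=o(m/d)$ as $d\to\infty$. Let $s_i\in\{-1,1\}$ be arbitrary labels, fix $\gamma>0$, and let $\hat\theta$ minimize
\[
\sum_i\ln\big(1+e^{-s_i\langle\theta,\phi(x_i)\rangle}\big)+\frac\gamma2\|\theta\|^2.
\]
If $\beta=o(\sqrt n)$, then with probability $1-o(1)$:
\begin{enumerate}
\item all but an $o(1)$ fraction of the $\ell_1$ mass of $\hat w$ lies within distance $o(d/k)$ of the points $\pm x_i$;
\item for all but $o(n)$ records, the weight $\sum_{i(x)=i}s(x)^k\hat w_x$ equals $(1+o(1))\lambda_i$ and has the sign of $s_i$.
\end{enumerate}
\end{corollary}
\begin{proof}
Here $\lambda_i=s_i/(\gamma(1+e^{s_iz_i}))$, so $\|\lambda\|_1\le n/\gamma$. By Theorem~\ref{thm:mest}, $\err(\hat w-\lambda)/n\to0$ in probability. Comparing the objective with its value at zero gives $\|\hat\theta\|^2\le2n/\gamma$. For uniform data $\psi_i=\phi(x_i)$, so Lemma~\ref{lem:sampling} gives $\E\sum_i|z_i|=O(n)$.

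Thus for any sequence $\alpha\to0$, with probability $1-o(1)$ all but $o(n)$ records have $|\lambda_i|\ge\alpha$. Let $\alpha$ tend to zero so slowly that also $\err(\hat w-\lambda)\le\alpha^3n$ with probability $1-o(1)$. Then at most $\alpha n$ records have a weight error above $\alpha^2$, which proves Part~2. Moreover $\|\hat w\|_1\ge\alpha n/2$, while the points with $\rho(x)\ge\alpha$ carry mass at most $\alpha^2n$. This proves Part~1.
\end{proof}

Since $\|\hat\theta\|=O(\sqrt n)$, noise of order $\sqrt n$ can erase the estimator, so the noise bound is optimal here as well.

\appendix
\section{A Bound on Symmetric Means}
The following bound comes from a known argument for symmetric polynomials~\cite{GY20,Tao23}. We include the proof for completeness.

\begin{lemma}\label{lem:kraw}
Let $z\in\{-1,1\}^f$ have mean $u$, and let $2\le k\le f$. Let $p_j$ be the average of $\chi_S(z)$ over the sets $S$ of size $j$. Then
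\[
|p_k|^{2/k}\le u^2+\frac{k-1}{f-1}(1-u^2).
\]
\end{lemma}
\begin{proof}
Differentiate $\prod_l(X-z_l)=\sum_j(-1)^j\binom fjp_jX^{f-j}$ a total of $f-k$ times, and divide by the leading coefficient. The result is $\sum_{j\le k}(-1)^j\binom kjp_jX^{k-j}$. By Rolle's theorem its roots $r_1,\dots,r_k$ are real. Their product is $p_k$, so the arithmetic-geometric mean inequality gives
\[
|p_k|^{2/k}\le\frac1k\sum_jr_j^2=kp_1^2-(k-1)p_2.
\]
Substitute $p_1=u$ and $p_2=(fu^2-1)/(f-1)$.
\end{proof}
\end{document}
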